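\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Oi}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nk}{\mathcal{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Hopf orders over cyclotomic rings]{On the existence of Hopf orders over cyclotomic rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$ we construct a complex semisimple Hopf algebra, defined over $\Q$, that admits a Hopf order over the integers of a number field $F$ if and only if $2(p-1)$ divides every ramification index of $p$ in $F$. It thus has Hopf orders over number rings, but none of its forms has one over a cyclotomic ring of integers. We also prove that Nikshych's Hopf algebra of dimension $4p^2$ has a form with a cyclotomic Hopf order for every odd prime $p$. These results answer two questions of Cuadra and Meir.
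\end{abstract}

\maketitle

\section*{Introduction}

Roots of unity suffice for the representation theory of a finite group $G$. The Hopf algebra $\Co G$ and its dual are defined over $\Z$, and by Brauer's Theorem every complex representation of $G$ is defined over a cyclotomic field. Part of this persists in the quantum setting: dimensions of objects in fusion categories are cyclotomic integers \cite{ENO}, although the categories themselves need not split over cyclotomic fields \cite{MS}.

We say that a complex Hopf algebra $H$ \emph{admits a Hopf order over} a subring $R\subset\Co$ if $H\simeq X\otimes_R\Co$ for some Hopf algebra $X$ over $R$ that is finitely generated and projective as an $R$-module. No form of $H$ is fixed in advance. Cuadra and Meir discovered in \cite{CM1} that a semisimple $H$ may have no Hopf order over any number ring. More examples were found in \cite{CM3} and \cite{CCM}, and a sufficient condition for existence was given in \cite{CM4}. When orders do exist, one wants to know which number rings carry them, and first of all whether cyclotomic integers are enough, as they are for groups.

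The closest work on this problem is \cite{CM2}, which deals with Nikshych's Hopf algebra $\Nk_p$ of dimension $4p^2$, see \cite{N}. It is proved there that the standard form of $\Nk_p$ over a number field $K$ containing the $p$-th roots of unity has a Hopf order exactly when $(p)$ is the $2(p-1)$-th power of an ideal of $\Oi_K$. This never happens for cyclotomic $K$. However, the obstruction can disappear on changing the form, and it does so for some small values of $p$. The last section of \cite{CM2} leaves two questions:
\begin{enumerate}
\item Is there a $p$ for which $\Nk_p$ admits no Hopf order over any cyclotomic ring of integers?
\item Is there a complex semisimple Hopf algebra that admits a Hopf order over a number ring, but not over any cyclotomic ring of integers?
\end{enumerate}

We answer both questions. For each odd prime $p$ we define a Drinfel'd twist $\D_p$ of a group algebra of dimension $4p^{10}$. Theorem \ref{main} determines all the number rings over which $\D_p$ admits a Hopf order: they are the $\Oi_F$ such that $2(p-1)$ divides every ramification index of $p$ in $F$. Hence the answer to (2) is yes. Moreover, there is no number field whose cyclotomic extensions serve for all $p$ (Corollary \ref{cyclo}).

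Our method is that of \cite{CM1}. There, characters and cocharacters are used to produce elements that lie in every Hopf order and in its dual. A group algebra of order $p$ is then examined both as a Hopf subalgebra and as a quotient, and the two resulting bounds on its order are incompatible. We keep the twist used in \cite{CM1}, which comes from \cite{GN}, but change the groups so that the two bounds meet at exactly one point. The elements that we obtain from characters are Gaussians $i\mapsto\zeta^{i^2}$, where $\zeta$ is a primitive $p$-th root of unity. They force $\sqrt{\zeta-1}$ to appear as the exact denominator of certain elements of every order (Propositions \ref{gauss} and \ref{squeeze}). A form can absorb this square root only if the inertia group at $p$ acts non-trivially on two distinguished group-like elements. We arrange the groups so that this is impossible (Lemma \ref{rigid}). The use of inertia acting on the reduction of a model goes back to Serre and Tate \cite{ST} and, for group schemes, to Raynaud \cite{R}.

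Nikshych's Hopf algebra does have the symmetry that $\D_p$ lacks, and in Theorem \ref{main2} we show that the answer to (1) is no. We twist by the involution already used in \cite{CM2}. The new point is that the quadratic extension may be allowed to ramify at auxiliary primes, since this ramification is removed by adjoining roots of unity.

Section 1 collects what we need on twists, Hopf orders, and Galois descent. Section 2 contains the construction of $\D_p$ and the description of the rings over which it has an order. Nikshych's Hopf algebra is treated in Section 3.

\section{Preliminaries}

We fix an odd prime $p$ and a primitive $p$-th root of unity $\zeta\in\Co$. Number fields are subfields of $\Co$, and $\Oi_K$ denotes the ring of integers of $K$. Hopf algebras are finite dimensional, with structure maps $\Delta$, $\varepsilon$, and $S$. We will often use that $(\zeta^a-1)/(\zeta-1)$ is congruent to $a$ modulo $\zeta-1$, that it is a unit if $p\nmid a$, and that $(p)=(\zeta-1)^{p-1}$.

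\subsection{Drinfel'd twist}
Let $G$ be a finite group, and let $\sigma,\tau\in G$ be commuting elements of order $p$. Over a field $K$ containing $\zeta$, consider the idempotents
$$e_i=\frac1p\sum_{v=0}^{p-1}\zeta^{-iv}\sigma^v,\qquad f_i=\frac1p\sum_{u=0}^{p-1}\zeta^{-iu}\tau^u.$$
They satisfy $\sigma e_i=\zeta^ie_i$ and $\tau f_i=\zeta^if_i$. The element
\begin{equation}\label{J}
J=\frac1p\sum_{u,v=0}^{p-1}\zeta^{-uv}\tau^u\otimes\sigma^v=\sum_{i=0}^{p-1}\tau^i\otimes e_i=\sum_{i=0}^{p-1}f_i\otimes\sigma^i
\end{equation}
is a twist for $KG$, and $J^p=1\otimes1$; compare \cite[Subsection 2.2]{CM1}. The Hopf algebra $(KG)_J$ is the algebra $KG$ with its usual counit and with
$$\Delta_J(h)=J\Delta(h)J^{-1},\qquad S_J(h)=U S(h)U^{-1},\qquad U=\sum J^{(1)}S(J^{(2)}).$$

\subsection{Hopf orders}
Let $K$ be a number field, and let $R$ be $\Oi_K$ or its localization at a maximal ideal. A \emph{Hopf order} of a Hopf algebra $H$ over $K$ is a finitely generated $R$-subalgebra $X$, finitely generated also as an $R$-module, that spans $H$ and satisfies $\Delta(X)\subseteq X\otimes_RX$, $\varepsilon(X)\subseteq R$, and $S(X)\subseteq X$. Put $X^\star=\{\varphi\in H^*:\varphi(X)\subseteq R\}$. The following is \cite[Lemma 1.1 and Propositions 1.2 and 1.9]{CM1}.

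\begin{proposition}\label{basic}
Let $X$ be a Hopf order of $H$.
\begin{enumerate}
\item[(i)] $X^\star$ is a Hopf order of $H^*$, and $X^{\star\star}=X$.
\item[(ii)] The characters of $H$ lie in $X^\star$ and those of $H^*$ lie in $X$. In particular, $X$ contains all group-like elements.
\item[(iii)] The intersection of $X$ with a Hopf subalgebra, and its image in a quotient Hopf algebra, are Hopf orders.
\end{enumerate}
\end{proposition}

We also need the classification of Hopf orders in dimension $p$, due to Tate and Oort \cite{TO}; see also \cite{L} and \cite{Ch}.

\begin{proposition}\label{TO}
Suppose that $\zeta\in K$ and that $R$ is the localization of $\Oi_K$ at a prime above $p$. If $g$ has order $p$, every Hopf order of $K\langle g\rangle$ over $R$ equals $R[(g-1)/\lambda]$ for some $\lambda\in R$ dividing $\zeta-1$.
\end{proposition}

\subsection{Galois descent}
Let $L/F$ be a Galois extension of number fields with group $\Gamma$. An $F$-form of a Hopf algebra $H$ over $L$ is the same as an action of $\Gamma$ on $H$ by semilinear Hopf algebra automorphisms; the form is $H^\Gamma$. The next criterion is standard, and we include a proof for convenience.

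\begin{proposition}\label{descent}
Given such an action, let $X$ be a $\Gamma$-stable Hopf order of $H$ over $\Oi_L$. Assume that $L/F$ is at most tamely ramified and that, for every maximal ideal $\PP$ of $\Oi_L$, the inertia group of $\PP$ acts trivially on $X/\PP X$. Then $X^\Gamma$ is a Hopf order of $H^\Gamma$ over $\Oi_F$.
\end{proposition}

\begin{proof}
Let $\p$ be a maximal ideal of $\Oi_F$ and $\mathfrak r$ the product of the primes $\PP$ above it. The group $\Gamma$ permutes transitively the summands of $X/\mathfrak rX=\bigoplus_\PP X/\PP X$. By hypothesis, the stabilizer of a summand acts on it through the Galois group of the residue field extension. Galois descent for vector spaces shows that $X/\mathfrak rX$ is spanned over $\Oi_L$ by its $\Gamma$-invariants.

Since $L/F$ is tame, some $c\in\Oi_L$ has trace $1$. If the class of $x\in X$ modulo $\mathfrak rX$ is invariant, then $\sum_{\gamma}\gamma(cx)\in X^\Gamma$ has the same class. Hence $X=\Oi_LX^\Gamma+\mathfrak rX$. This holds for every $\p$, so $X=\Oi_LX^\Gamma$ by Nakayama's Lemma. As $H^\Gamma\otimes_FL\simeq H$, we get $X^\Gamma\otimes_{\Oi_F}\Oi_L\simeq X$. The conditions defining a Hopf order now pass from $X$ to $X^\Gamma$, because $\Oi_L$ is faithfully flat over $\Oi_F$.
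\end{proof}

\section{Non existence of cyclotomic Hopf orders}

We begin with a bound on the Hopf orders of some semidirect products. It will be applied both to a quotient of $\D_p$ and to the dual of a Hopf subalgebra.

In Subsections \ref{groups} and \ref{forced}, $L$ is a number field containing the $p^2$-th roots of unity and an element $\pi$ with $\pi^2=\zeta-1$. We denote by $\Oi$ the localization of $\Oi_L$ at a prime $\PP$ above $p$.

\subsection{Orders of certain group algebras}\label{groups}
Let $N$ be a finite abelian group of exponent dividing $p^2$, with an automorphism $T$ such that $T^p=1$.

\begin{definition}
The pair $(N,T)$ is \emph{quadratic} if there are $s\in N$ and a character $\psi$ of $N$ such that $\psi(T^is)=\zeta^{i^2}$ for all $i\in\Z$.
\end{definition}

If $(N,T)$ is quadratic, then so is the character group $\widehat N$ with either of the automorphisms $\psi\mapsto\psi\circ T^{\pm1}$. To see this, exchange the roles of $s$ and $\psi$.

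\begin{proposition}\label{gauss}
Let $(N,T)$ be quadratic, and let $Q=N\rtimes\langle c\rangle$, where $c$ has order $p$ and acts by $T$. Let $\chi$ be the character of $Q$ that is trivial on $N$ and sends $c$ to $\zeta$. Then $(\chi-\varepsilon)/\pi\in Y^\star$ for every Hopf order $Y$ of $LQ$ over $\Oi$.
\end{proposition}

\begin{proof}
Take $s$ and $\psi$ as in the definition. By Proposition \ref{basic}(ii), $s\in Y$. Thus, for $y\in Y$, the element $y_{(1)}sS(y_{(2)})$ lies in $Y$. It also lies in $LN$, because $N$ is normal. Now $Y\cap LN$ is a Hopf order of $LN$, and so the character $\psi$ takes values in $\Oi$ on it. Therefore
$$f:LQ\to L,\qquad y\mapsto\psi\big(y_{(1)}sS(y_{(2)})\big),$$
belongs to $Y^\star$. On group elements, $f(c^in)=\zeta^{i^2}$ for $n\in N$.

In particular, $f$ lies in the Hopf subalgebra $L\langle\chi\rangle$ of functions on $Q/N$. Set $B=Y^\star\cap L\langle\chi\rangle$. By Proposition \ref{TO}, $B=\Oi[(\chi-\varepsilon)/\lambda]$ with $\lambda\mu=\zeta-1$ for some $\lambda,\mu\in\Oi$. View $B^\star$ inside $L\langle c\rangle$. The pairing of $(c-1)/\mu$ with $((\chi-\varepsilon)/\lambda)^k$ is $0$ for $k=0$ and $\mu^{k-1}$ for $k\geq1$. Hence $(c-1)/\mu\in B^\star$, and its square is in $B^\star$ too. Since $f\in B$, we obtain
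$$f\bigg(\frac{(c-1)^2}{\mu^2}\bigg)=\frac{\zeta^4-2\zeta+1}{\mu^2}=\frac{\pi^2}{\mu^2}\,(\zeta^3+\zeta^2+\zeta-1)\in\Oi.$$
The last factor is congruent to $2$ modulo $\PP$, so it is a unit. Thus $\mu$ divides $\pi$. As $\lambda\mu=\pi^2$, it follows that $\pi$ divides $\lambda$, and $(\chi-\varepsilon)/\pi\in B$.
\end{proof}

\subsection{The Hopf algebra $\D_p$}\label{constr}
Let $V$ be the additive group of $\F_p[t]/(t-1)^3$, and let $T$ act on $V$ as multiplication by $t$. Let $W=\Z/p^2\Z$, with $T$ acting as multiplication by $1+p$. In both cases $T$ has order $p$. Set
$$N_1=V\oplus W,\qquad N_2=V.$$
Both pairs $(N_j,T)$ are quadratic. Indeed, in $V$ we have $t^i=1+i(t-1)+\binom i2(t-1)^2$. So we may take $s=1\in V$ and the character $\psi$, trivial on $W$, that sends $1$, $t-1$, and $(t-1)^2$ to $1$, $\zeta$, and $\zeta^2$ respectively.

Define
$$G_1=N_1\rtimes\big(\langle\sigma\rangle\times\langle\iota_1\rangle\big),\qquad G_2=N_2\rtimes\big(\langle\tau\rangle\times\langle\iota_2\rangle\big),\qquad G=G_1\times G_2.$$
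Here $\sigma$ and $\tau$ have order $p$ and act by $T$, while $\iota_1$ and $\iota_2$ have order $2$ and act by inversion. Put $M=\langle\sigma,\tau\rangle$. With $J$ as in \eqref{J}, we write
$$\D_p(K)=(KG)_J\quad\text{for }\zeta\in K,\qquad \D_p=\D_p(\Co).$$
This is a semisimple Hopf algebra of dimension $4p^{10}$. From \eqref{J} we get
\begin{equation}\label{comult}
\Delta_J(a)=\sum_{i=0}^{p-1}af_i\otimes T^i(a)\quad(a\in N_1),\qquad
\Delta_J(b)=\sum_{i=0}^{p-1}T^i(b)\otimes be_i\quad(b\in N_2).
\end{equation}
Let $\Phi_j:KG\to KG_j$ be induced by the projection of groups. Since $\Phi_1(\tau)=1$ and $\Phi_2(\sigma)=1$, we have
\begin{equation}\label{kill}
(\Phi_1\otimes id)(J)=1\otimes1,\qquad (id\otimes\Phi_2)(J)=1\otimes1.
\end{equation}
So $\Phi_1$ and $\Phi_2$ are Hopf algebra maps from $\D_p(K)$ onto ordinary group algebras.

\begin{lemma}\label{grouplike}
The group of group-like elements of $\D_p(K)$ is the centralizer of $M$ in $G$, and its center is $M$.
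\end{lemma}

\begin{proof}
By \eqref{kill}, $(\Phi_1\otimes\Phi_2)\Delta_J$ is the canonical isomorphism $KG\to KG_1\otimes KG_2$. It sends a group-like element $g$ to $\Phi_1(g)\otimes\Phi_2(g)$, where $\Phi_j(g)\in G_j$. Hence $g=g_1g_2$ with $g_j\in G_j$.

Such an element is group-like if and only if $g\otimes g$ commutes with $J$, that is,
$$\sum_i g_2\tau^ig_2^{-1}\otimes g_1e_ig_1^{-1}=\sum_i\tau^i\otimes e_i.$$
Applying the projection $G_1\to\langle\sigma\rangle$ to the second factor, we see that $g_2$ commutes with $\tau$. In the same way, the last expression in \eqref{J} shows that $g_1$ commutes with $\sigma$. The converse is clear.

The centralizer of $M$ is $M\times(N_1^T\rtimes\langle\iota_1\rangle)\times(N_2^T\rtimes\langle\iota_2\rangle)$. Each group of fixed points $N_j^T$ is non-trivial, has odd order, and is inverted by $\iota_j$. So the last two factors have trivial center.
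\end{proof}

The summand $W$ was included for the sake of the next lemma.

\begin{lemma}\label{rigid}
Let $\gamma$ be a semilinear Hopf algebra automorphism of $\D_p(K)$, relative to any automorphism of $K$. If $\gamma(\tau)\in\langle\tau\rangle$ and $\gamma(\sigma)\in\langle\sigma\rangle$, then $\gamma(\sigma)=\sigma$.
\end{lemma}

\begin{proof}
Write $\gamma(\sigma)=\sigma^a$. The ideal generated by $\tau-1$ is stable under $\gamma$. The quotient by this ideal is $K\overline G$, where $\overline G$ is the quotient of $G$ by the normal closure of $\tau$:
$$\overline G=G_1\times\big(C\rtimes\langle\iota_2\rangle\big),\qquad C=V/(t-1)V.$$
The image of $J$ is $1\otimes1$, so $K\overline G$ carries its usual coproduct. Therefore $\gamma$ induces a group automorphism $\beta$ of $\overline G$ with $\beta(\sigma)=\sigma^a$.

The commutator subgroup of $\overline G$ is $V\oplus W\oplus C$. It is stable under $\beta$, and $\sigma$ preserves its three summands. Let $w$ generate $W$. Since $\beta(w)$ has order $p^2$, its component $w'$ in $W$ has order $p^2$. Apply $\beta$ to $\sigma w\sigma^{-1}=w^{1+p}$ and take components in $W$. This gives $(w')^{(1+p)^a}=(w')^{1+p}$. Hence $1+ap\equiv1+p\pmod{p^2}$, and $a\equiv1\pmod p$.
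\end{proof}

Let us also exhibit a form of $\D_p$ over $\Q$. For $k\in\F_p^\times$, let $\alpha_k$ be the automorphism of $G$ that fixes $G_1$ and $\iota_2$, sends $\tau$ to $\tau^k$, and acts on $N_2$ by the ring automorphism $t\mapsto t^k$. Then $k\mapsto\alpha_k$ is a homomorphism. For any number field $F$, let $\gamma\in\Gal(F(\zeta)/F)$ act on $F(\zeta)G$ by
\begin{equation}\label{action}
\gamma(cg)=\gamma(c)\,\alpha_k(g)\qquad\text{if }\gamma(\zeta)=\zeta^k\qquad(c\in F(\zeta),\ g\in G).
\end{equation}
The first expression in \eqref{J} shows that $J$ is fixed. Thus \eqref{action} defines an $F$-form of $\D_p$. In particular, $\D_p$ is defined over $\Q$.

\subsection{Elements contained in every order}\label{forced}
Let $\chi_\sigma$ and $\chi_\tau$ be the characters of $M$ given by $\chi_\sigma(\sigma^i\tau^j)=\zeta^i$ and $\chi_\tau(\sigma^i\tau^j)=\zeta^j$.

\begin{proposition}\label{squeeze}
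Let $X$ be a Hopf order of $\D_p(L)$ over $\Oi$. Then
$$\frac{\sigma-1}{\pi},\ \frac{\tau-1}{\pi}\in X\cap LM\qquad\text{and}\qquad \frac{\chi_\sigma-\varepsilon}{\pi},\ \frac{\chi_\tau-\varepsilon}{\pi}\in(X\cap LM)^\star.$$
\end{proposition}

\begin{proof}
We first look at quotients. By Proposition \ref{basic}(iii), $Y=\Phi_1(X)\cap L(N_1\rtimes\langle\sigma\rangle)$ is a Hopf order of $L(N_1\rtimes\langle\sigma\rangle)$. It contains $\Phi_1(X\cap LM)$. The character $\chi$ of Proposition \ref{gauss} satisfies $\chi\Phi_1=\chi_\sigma$ on $M$. Hence $(\chi_\sigma-\varepsilon)/\pi$ takes values in $\Oi$ on $X\cap LM$. The same argument with $\Phi_2$ applies to $\chi_\tau$.

We now look at subalgebras. By \eqref{comult}, $A=L(\langle\sigma\rangle\times N_2)$ is a sub-bialgebra of $\D_p(L)$, hence a Hopf subalgebra. It is split and commutative, so $A^*=LQ$, where $Q$ is the group of algebra maps $A\to L$. For $\psi\in\widehat{N_2}$ and $j\in\F_p$, let $[\psi,j]\in Q$ extend $\psi$ and send $\sigma$ to $\zeta^j$. From \eqref{comult},
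$$[\psi,j]\,[\psi',j']=[(\psi\circ T^{j'})\psi',\,j+j'].$$
Thus $Q=\widehat{N_2}\rtimes\langle c\rangle$, where $c=[1,1]$ acts by $\psi\mapsto\psi\circ T^{-1}$. This action is quadratic. The character $\chi$ of $Q$ in Proposition \ref{gauss} is evaluation at $\sigma$, and the counit of $A^*$ is evaluation at $1$. Applying that proposition to the Hopf order $(X\cap A)^\star$ gives
$$(\sigma-1)/\pi\in(X\cap A)^{\star\star}=X\cap A.$$

For $\tau$, use the Hopf subalgebra $L(\langle\tau\rangle\times N_1)$. With the analogous notation, its characters multiply by $[\psi,j]\,[\psi',j']=[\psi(\psi'\circ T^j),\,j+j']$. They form the group $\widehat{N_1}\rtimes\langle c\rangle$, where $c$ acts by $\psi\mapsto\psi\circ T$. Proposition \ref{gauss} applies again.
\end{proof}

The two kinds of elements in Proposition \ref{squeeze} pair to a unit: the value of $(\chi_\sigma-\varepsilon)/\pi$ at $(\sigma-1)/\pi$ is $1$. So neither denominator can be enlarged.

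\subsection{Construction of an order}
The next construction is in the spirit of Larson's orders attached to group valuations \cite{L}. As in \cite{CM3} and \cite{CM4}, we find a Hopf order $Y$ of the group algebra with $J\in Y\otimes Y$.

Consider the following normal subgroups of $G$:
$$P=\big((T-1)N_1\times(T-1)N_2\big)\rtimes M,\qquad Z=(T-1)^2N_1\times(T-1)^2N_2.$$
We have $(T-1)^3=0$ on $N_1$ and $N_2$, and $(T-1)W=pW$. Hence $P$ is generated by elements of order $p$, and $Z$ is an elementary abelian central subgroup of $P$ that contains $[P,P]$.

\begin{proposition}\label{exist}
Let $K$ be a number field containing $\zeta$, and let $I$ be an ideal of $\Oi_K$ with $I^2=(\zeta-1)$. Let $Y$ be the $\Oi_K$-subalgebra of $KG$ generated by $G$, the idempotents of $KZ$, and the sets $I^{-1}(g-1)$ for $g\in P$. Then $Y$ is a Hopf order of $\D_p(K)$.
\end{proposition}

\begin{proof}
At primes not dividing $p$, the localization of $Y$ is the group ring, and $J$ has coefficients in the local ring. So it suffices to prove the statement after localizing at each of the finitely many primes above $p$. Let $R$ be such a localization of $\Oi_K$, and let $\pi$ generate $IR$. Then $\pi^2$ and $\zeta-1$ differ by a unit.

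Let $B$ be the $R$-span of the idempotents of $KZ$. It is central in $KP$ and contains $(z-1)/\pi^2$ for all $z\in Z$. Choose generators $g_1,\dots,g_r$ of $P$ of order $p$, and put $x_i=(g_i-1)/\pi$. Since $\pi^{p-1}$ divides $p$, the relation $(1+\pi x_i)^p=1$ expresses $x_i^p$ as an $R$-linear combination of lower powers. Writing $g_jg_i=z_{ij}g_ig_j$ with $z_{ij}\in Z$, we also have
$$x_jx_i-x_ix_j=\frac{z_{ij}-1}{\pi^2}\,(1+\pi x_i)(1+\pi x_j).$$
Thus $x_jx_i$ is a $B$-linear combination of $1$, $x_i$, $x_j$, and $x_ix_j$. By induction on the degree and on the number of inversions, $Y_0=B[x_1,\dots,x_r]$ is spanned over $B$ by the monomials $x_1^{k_1}\cdots x_r^{k_r}$ with $0\leq k_i<p$.

The identity $gh-1=g(h-1)+(g-1)$ shows that $(g-1)/\pi\in Y_0$ for every $g\in P$. As $P$ and $Z$ are normal, $Y_0$ is stable under conjugation by $G$. Therefore $Y=\sum_{g\in G}Y_0g$ is a finitely generated $R$-module.

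For $g\in P$ and $x=(g-1)/\pi$ we have $\Delta(x)=x\otimes g+1\otimes x$, $\varepsilon(x)=0$, and $S(x)=-g^{-1}x$. Moreover, $B$ is a Hopf order of $KZ$. So $Y$ is a Hopf order of $KG$.

It remains to treat $J$. Put $n_k(u)=\prod_{l=0}^{k-1}(u-\zeta^l)$. Newton's interpolation formula at the nodes $1,\zeta,\dots,\zeta^{p-1}$ reads
$$u^i=\sum_{k=0}^{p-1}\frac{n_k(\zeta^i)}{n_k(\zeta^k)}\,n_k(u),\qquad 0\leq i\leq p-1,$$
the coefficients being the Gaussian binomial coefficients. Substituting in $J=\sum_i\tau^i\otimes e_i$ gives
$$J=\sum_{k=0}^{p-1}\frac{n_k(\tau)\otimes n_k(\sigma)}{n_k(\zeta^k)}.$$
The denominator is a unit times $\pi^{2k}$. Both $n_k(\tau)$ and $n_k(\sigma)$ lie in $\pi^kY$. Hence $J$ and $J^{-1}=J^{p-1}$ belong to $Y\otimes_RY$. It follows that $Y$ is closed under $\Delta_J$ and $S_J$.
\end{proof}

\subsection{The rings over which $\D_p$ has a Hopf order}
We can now prove our first theorem. We write $e(\p|p)$ for the ramification index of a prime $\p$ above $p$.

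\begin{theorem}\label{main}
Let $p$ be an odd prime and $F$ a number field. The complex semisimple Hopf algebra $\D_p$ admits a Hopf order over $\Oi_F$ if and only if $2(p-1)$ divides $e(\p|p)$ for every prime $\p$ of $F$ above $p$.
\end{theorem}

\begin{proof}
Suppose that the divisibility holds, and put $K=F(\zeta)$. The element $\zeta-1$ has even valuation at every prime of $K$, so $(\zeta-1)=I^2$ for an ideal $I$ of $\Oi_K$. The Hopf order $Y$ of Proposition \ref{exist} is stable under the action \eqref{action}, because each $\alpha_k$ preserves $P$ and $Z$, and $I$ is Galois stable. The extension $K/F$ is unramified away from $p$. It is also unramified above $p$, by Abhyankar's Lemma, since $p-1$ divides every $e(\p|p)$. By Proposition \ref{descent}, the invariants of $Y$ form a Hopf order of $\D_p$ over $\Oi_F$.

Conversely, let $X_0$ be a Hopf order of $\D_p$ over $\Oi_F$, and fix $\p$ above $p$. The isomorphisms between two Hopf algebras over $\overline\Q$ form an algebraic variety, which has a point over $\overline\Q$ if it has one over $\Co$. So there is a finite Galois extension $L/F$ with $X_0\otimes_{\Oi_F}L\simeq\D_p(L)$. We identify these two Hopf algebras, and we may assume that $L$ contains the $p^2$-th roots of unity and $\pi=\sqrt{\zeta-1}$.

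Let $\PP$ be a prime of $L$ above $\p$, with local ring $\Oi$ and inertia group $\Gamma_0\subseteq\Gal(L/F)$. Then $X=X_0\otimes_{\Oi_F}\Oi$ is a Hopf order of $\D_p(L)$ over $\Oi$. Each $\gamma\in\Gamma_0$ acts on $\D_p(L)$ by the semilinear Hopf algebra automorphism $id\otimes\gamma$. It preserves $X$ and acts trivially on $X/\PP X$.

Fix $\gamma\in\Gamma_0$. By Lemma \ref{grouplike}, $\gamma(M)=M$. Write $\gamma(\sigma)=\sigma^a\tau^b$. By Proposition \ref{squeeze}, $x=(\sigma-1)/\pi$ lies in $X$. Hence
$$\gamma(x)-x=\frac{\sigma^a\tau^b-1}{\gamma(\pi)}-\frac{\sigma-1}{\pi}\ \in\ \PP X\cap LM=\PP\,(X\cap LM).$$
Evaluate $(\chi_\sigma-\varepsilon)/\pi$ and $(\chi_\tau-\varepsilon)/\pi$ at this element. By Proposition \ref{squeeze} again,
$$\frac{\zeta^a-1}{\pi\,\gamma(\pi)}\equiv1,\qquad\frac{\zeta^b-1}{\pi\,\gamma(\pi)}\equiv0\pmod\PP.$$
Since $\gamma(\pi)/\pi$ is a unit of $\Oi$ and $\pi^2=\zeta-1$, this says that
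$$a\equiv\gamma(\pi)/\pi,\qquad b\equiv0\pmod\PP.$$
So $\gamma(\sigma)=\sigma^a$. The same computation with $(\tau-1)/\pi$ gives $\gamma(\tau)\in\langle\tau\rangle$. Lemma \ref{rigid} now yields $a\equiv1\pmod p$. We have proved that
\begin{equation}\label{trivial}
\gamma(\pi)/\pi\equiv1\pmod\PP\qquad\text{for all }\gamma\in\Gamma_0.
\end{equation}

Write $|\Gamma_0|=e(\PP|\p)=p^re_0$ with $p\nmid e_0$, and let $\varpi$ be a uniformizer of $\Oi$. The tame character $\theta(\gamma)=\gamma(\varpi)/\varpi\bmod\PP$ of $\Gamma_0$ has order $e_0$, see \cite[Chapter IV]{Se}. The valuation of $\pi$ is
$$v=\frac{p^re_0\,e(\p|p)}{2(p-1)},$$
and $\gamma(\pi)/\pi\equiv\theta(\gamma)^v$. By \eqref{trivial}, $e_0$ divides $v$. Hence $2(p-1)$ divides $p^re(\p|p)$. As $p$ is odd, it divides $e(\p|p)$.
\end{proof}

\begin{corollary}\label{cyclo}
The Hopf algebra $\D_p$ admits a Hopf order over the ring of integers of $\Q(p^{1/(2p-2)})$, but not over that of any abelian extension of $\Q$. More generally, if $p$ is unramified in a number field $K$, then $\D_p$ admits no Hopf order over the ring of integers of any cyclotomic extension of $K$.
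\end{corollary}

\begin{proof}
In the first field, $p$ is totally ramified of index $2(p-1)$. If $p$ is unramified in $K$, its ramification index in a cyclotomic extension of $K$ divides $p^m(p-1)$ for some $m$. So it is not a multiple of $2(p-1)$. The statement on abelian extensions follows from the Kronecker--Weber Theorem.
\end{proof}

\begin{remark}
The obstruction concerns the ring and not the field, since $\D_p$ is defined over $\Q$. Our results do not decide whether every complex semisimple Hopf algebra is defined over a cyclotomic field. Nor do they decide whether a Hopf order can require more than a quadratic extension of a cyclotomic field.
\end{remark}

\section{Nikshych's Hopf algebra}

In the proof of Theorem \ref{main}, a cyclotomic order was ruled out by the absence of an automorphism inverting $\sigma$ and $\tau$. Nikshych's Hopf algebra has an automorphism of this kind, and we now show that it always leads to a cyclotomic order.

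\subsection{The order and the involution}
The Hopf algebra $\Nk_p$ is defined over $\Q(\zeta)$. We write $\Nk_p(L)$ for the standard form over a field $L$ containing $\zeta$. In the presentation of \cite{CM2}, it is generated by orthogonal idempotents $\epsilon_0,\epsilon_1$ with sum $1$, an element $g$, and elements
$$u_s\in\epsilon_0\Nk_p\epsilon_0,\quad v_s\in\epsilon_1\Nk_p\epsilon_1\qquad\text{with}\quad u_s^p=\epsilon_0,\quad v_s^p=\epsilon_1\qquad(s=a,b).$$
We only need the following two facts, both taken from \cite{CM2}.
\begin{enumerate}
\item[(N1)] If a number field $L$ contains $\pi=\sqrt{\zeta-1}$, then the $\Oi_L$-subalgebra generated by $\epsilon_0$, $\epsilon_1$, $g$, and the elements $(u_s-\epsilon_0)/\pi$ and $(v_s-\epsilon_1)/\pi$ is a Hopf order of $\Nk_p(L)$.
\item[(N2)] There is a Hopf algebra automorphism $\nu$ of $\Nk_p(\Q(\zeta))$, of order two, that fixes $\epsilon_0$, $\epsilon_1$, and $g$, and sends $u_s$ to $u_s^{p-1}$ and $v_s$ to $v_s^{p-1}$.
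\end{enumerate}

\subsection{Descent to a cyclotomic ring}
We first find a suitable quadratic extension.

\begin{lemma}\label{field}
There are a cyclotomic field $K$ containing $\zeta$ and an element $w\in\Oi_K$ such that $w$ has the same valuation as $\zeta-1$, namely $1$, at every prime above $p$, and $K(\sqrt w)/K$ is unramified at all other finite primes.
\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem, there is $w\in\Z[\zeta]$ with $w\equiv1\pmod4$ and $w\equiv\zeta-1\pmod{(\zeta-1)^2}$. Let $m$ be the product of the rational primes dividing the norm of $w$. It is odd, square-free, and divisible by $p$. Let $K$ be the $m$-th cyclotomic field.

The extension $K/\Q(\zeta)$ is unramified above $p$, which gives the claim on valuations. If $\ell\neq p$ divides $m$, then $K/\Q(\zeta)$ has even ramification index $\ell-1$ above $\ell$. So $w$ has even valuation at every prime of $K$ not above $p$. Therefore $K(\sqrt w)/K$ is unramified at the odd primes not above $p$. It is unramified above $2$ because $w\equiv1\pmod4$.
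\end{proof}

\begin{theorem}\label{main2}
For every odd prime $p$, the complex Hopf algebra $\Nk_p$ admits a Hopf order over a cyclotomic ring of integers.
\end{theorem}

\begin{proof}
Take $K$ and $w$ as in Lemma \ref{field}, and put $L=K(\sqrt w)$. The extension $L/K$ is quadratic and tame, and it is ramified exactly at the primes above $p$. Let $I$ be the product of the primes of $L$ above $p$. Then $I^2=(\zeta-1)$, and $\sqrt w$ generates $I$ locally at each of these primes.

Let $X$ be the $\Oi_L$-subalgebra of $\Nk_p(L)$ generated by $\epsilon_0$, $\epsilon_1$, $g$, and the sets $I^{-1}(u_s-\epsilon_0)$ and $I^{-1}(v_s-\epsilon_1)$. After extending scalars to the ring of integers of $L(\sqrt{\zeta-1})$, it becomes the Hopf order in (N1). By faithful flatness, $X$ is a Hopf order of $\Nk_p(L)$.

Let the non-trivial element $\gamma$ of $\Gal(L/K)$ act on $\Nk_p(L)=\Nk_p(K)\otimes_KL$ as $\nu\otimes\gamma$. Let $(y,\epsilon)$ be any of the pairs $(u_s,\epsilon_0)$ and $(v_s,\epsilon_1)$. Then $y\in X$, and by (N2),
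$$\gamma(y-\epsilon)=y^{p-1}-\epsilon=-y^{p-1}(y-\epsilon).$$
Hence $X$ is stable under $\gamma$.

Let $\PP$ be a prime of $L$ above $p$. The algebra $X/\PP X$ is generated over the residue field by the classes of $\epsilon_0$, $\epsilon_1$, $g$, and the four elements $x=(y-\epsilon)/\sqrt w$ of the localization of $X$. The automorphism $\gamma$ fixes $\epsilon_0$, $\epsilon_1$, and $g$, and it acts trivially on the residue field. Since $\gamma(\sqrt w)=-\sqrt w$ and $y\equiv\epsilon\pmod{\PP X}$, we get
$$\gamma(x)=y^{p-1}x\equiv\epsilon x=x\pmod{\PP X}.$$
So $\gamma$ acts trivially on $X/\PP X$. At all other primes the inertia group is trivial. By Proposition \ref{descent}, the invariants of $X$ form a Hopf order over $\Oi_K$ of a $K$-form of $\Nk_p$.
\end{proof}

\begin{thebibliography}{CCM}

\bibitem[CCM]{CCM} G. Carnovale, J. Cuadra, and E. Masut, \emph{Non-existence of integral Hopf orders for twists of several simple groups of Lie type}. arXiv:2108.12324.

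\bibitem[Ch]{Ch} L. N. Childs, \emph{Taming wild extensions: Hopf algebras and local Galois module theory}. Math. Surveys Monogr. 80, Amer. Math. Soc., 2000.

\bibitem[CM1]{CM1} J. Cuadra and E. Meir, \emph{On the existence of orders in semisimple Hopf algebras}. Trans. Amer. Math. Soc. 368 (2016), 2547--2562. arXiv:1307.3269.

\bibitem[CM2]{CM2} J. Cuadra and E. Meir, \emph{Orders of Nikshych's Hopf algebra}. J. Noncommut. Geom. 11 (2017), 919--955.

\bibitem[CM3]{CM3} J. Cuadra and E. Meir, \emph{Non-existence of Hopf orders for a twist of the alternating and symmetric groups}. J. London Math. Soc. 100 (2019), 137--158. arXiv:1804.01121.

\bibitem[CM4]{CM4} J. Cuadra and E. Meir, \emph{Existence of integral Hopf orders in twists of group algebras}. arXiv:2211.00097.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych, and V. Ostrik, \emph{On fusion categories}. Ann. of Math. 162 (2005), 581--642.

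\bibitem[GN]{GN} C. Galindo and S. Natale, \emph{Simple Hopf algebras and deformations of finite groups}. Math. Res. Lett. 14 (2007), 943--954.

\bibitem[L]{L} R. G. Larson, \emph{Hopf algebra orders determined by group valuations}. J. Algebra 38 (1976), 414--452.

\bibitem[MS]{MS} S. Morrison and N. Snyder, \emph{Non-cyclotomic fusion categories}. Trans. Amer. Math. Soc. 364 (2012), 4713--4733.

\bibitem[N]{N} D. Nikshych, \emph{Non-group-theoretical semisimple Hopf algebras from group actions on fusion categories}. Selecta Math. 14 (2008), 145--161.

\bibitem[R]{R} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}. Bull. Soc. Math. France 102 (1974), 241--280.

\bibitem[Se]{Se} J.-P. Serre, \emph{Local fields}. Grad. Texts in Math. 67, Springer, 1979.

\bibitem[ST]{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}. Ann. of Math. 88 (1968), 492--517.

\bibitem[TO]{TO} J. Tate and F. Oort, \emph{Group schemes of prime order}. Ann. Sci. \'Ecole Norm. Sup. 3 (1970), 1--21.

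\end{thebibliography}

\end{document}
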